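\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\mathsf{start}}
\newcommand{\ha}{\mathsf{halt}}

\begin{document}
\title{Carry-Free Signaling on a Deterministic Model and Application to the Undecidability of Decentralized LQG Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that no algorithm approximates to within one percent the optimal cost of two-stage decentralized control problems with linear observations, Gaussian noise and quadratic cost (LQG). If every observation has its own independent noise and every control is penalized, the same task is NEXP-hard. Earlier hardness results for problems of Witsenhausen's type concern discrete versions or restricted controllers. Our proof runs a counter machine in the base-$Q$ digits of real numbers on a deterministic model. It then carries the construction over to Gaussian signals, following a method devised for interference alignment.
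\end{abstract}

\section{Introduction}
The LQG problem is the basic solved problem of stochastic control. Linear strategies are optimal for a single controller with perfect memory. They remain optimal for several controllers if no controller's action affects another's observation \cite{Radner}, or if the information is partially nested \cite{HoChu}. Witsenhausen \cite{Wits} showed in 1968 that two stages suffice to break this picture: when one controller can signal to another through its action, nonlinear strategies can do better. No general method for finding the optimal cost has been found since.

It is natural to ask whether such a method can exist. The following is known.
\begin{enumerate}
\item If the Gaussian variables in Witsenhausen's problem are replaced by discrete variables whose distributions are part of the input, the problem is NP-complete \cite{PT}. It is also NP-hard to approximate \cite{Olsh}.
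\item Finite-horizon decentralized control of finite Markov chains is NEXP-complete \cite{BGIZ}.
\item Several design problems for linear systems are NP-hard when the controller must be linear with bounded gains \cite{BT}.
\item In the other direction, the optimal cost of Witsenhausen's problem is known within a constant factor \cite{GPS}, as is that of a scalar two-controller problem with infinite horizon \cite{PS}. Under regularity assumptions, finely quantized strategies approach the optimal cost \cite{SYL}.
\end{enumerate}
The first two results write a hard instance into a probability distribution or a transition table. An LQG instance has neither, since it consists only of matrices. The third result restricts the strategies. So the complexity of the LQG problem itself, over unrestricted strategies, is left open. We know of no earlier hardness result for it.

Our approach comes from wireless networks. Cadambe, Jafar and Shamai \cite{CJS} treat the base-$Q$ digits of one real signal as separate signaling dimensions. They design a scheme on a deterministic model \cite{ADT} and keep the digits small enough that addition produces no carries. The scheme then works on the Gaussian channel, with a loss that vanishes as $Q$ grows. We use the digits of Gaussian noise as registers in the same way. A tiny control signal changes one digit by one unit, no carry occurs, and the cost of doing so vanishes as $Q$ grows. This paper does two things.
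\begin{enumerate}
\item It gives a deterministic model in which a system of linear balance equations can be solved if a given machine halts, and meets an explicit obstruction otherwise.
\item It turns that model into a two-stage LQG problem whose optimal cost is at most $1.16$ in the first case and at least $1.2$ in the second.
\end{enumerate}

Three further ideas are borrowed. Storing a machine in the digits of real numbers is familiar from dynamical systems \cite{Moore}. Our basic test is a Gaussian variant of the linearity test of \cite{BLR}. Hiding from a player which of two checks is being run is standard in multi-prover proofs \cite{BFL}. Deterministic models were used for approximate solutions of control problems in \cite{PS}.

\section{Counting Without Carries on the Deterministic Model}
A \emph{machine} $M$ has finitely many states, counters $c_1,\dots,c_k$ that are initially zero, and read-only access to a \emph{witness} $O:\{0,1,\dots\}\to\{0,1\}$. Each state $q$ other than $\ha$ has one instruction, of one of three kinds.
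\begin{enumerate}
\item Add one to $c_i$ and go to $q'$.
\item If $c_i>0$, subtract one and go to $q'$. Otherwise go to $q''$.
\item If $O(c_1)=1$, go to $q'$. Otherwise go to $q''$.
\end{enumerate}
We say that $M$ \emph{accepts} if it halts for some witness. Two standard facts are needed.

\emph{(F1)} Acceptance is undecidable, even with $k=2$ and no instruction of the third kind \cite{Minsky}.

\emph{(F2)} For each language in NEXP there is a polynomial-time map from strings of length $\ell$ to machines with a fixed $k$, with the following property. Members go to machines that accept within $2^{\mathrm{poly}(\ell)}$ steps, and non-members go to machines that do not accept.

For (F2), the witness is an accepting computation table. Its local consistency can be checked with a work tape of polynomial length, which is stored in a fixed number of counters. The machine loops forever if a check fails.

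We put in front of $M$ a series of $k$ instructions of the second kind, which loop until each counter in turn is zero. The first of these states is called $\st$.

Now replace the counters by a position $\xi\in\R^k$. Fix a step $s\in\R$ and Borel \emph{marker sets} $Z_0,\dots,Z_k\subset\R$. The set $Z_j$ refers to coordinate $i(j)=\max(j,1)$. Each branch of each instruction gives an \emph{edge} $e$, according to the following table, where $\mathbf{e}_i$ is the $i$th unit vector.
\begin{center}
\begin{tabular}{l|cccl}
branch & $q_e$ & $q'_e$ & $d_e$ & guard\\ \hline
add & $q'$ & $q$ & $-\mathbf{e}_i$ & $\xi_i\notin Z_i$\\
subtract & $q$ & $q'$ & $-\mathbf{e}_i$ & $\xi_i\notin Z_i$\\
zero & $q$ & $q''$ & $0$ & $\xi_i\in Z_i$\\
read $1$ & $q$ & $q'$ & $0$ & $\xi_1\in Z_0$\\
read $0$ & $q$ & $q''$ & $0$ & $\xi_1\notin Z_0$
\end{tabular}
\end{center}
The edge $e$ joins its first end $(q_e,\xi)$ to its second end $(q'_e,\xi+sd_e)$. It is \emph{open} at $\xi$ if $\xi$ satisfies the guard. Let $n$ be the number of edges.

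A \emph{walker} follows open edges. It crosses an add edge from the second end to the first, and every other edge from the first end to the second. From any state and position it has at most one move. If it has none, it stays where it is.

\begin{lemma}\label{lem:cut}
Suppose $M$ does not accept. For every $s$ and all marker sets there are Borel functions $\Psi_q:\R^k\to\{0,1\}$ with $\Psi_{\st}=1$, $\Psi_{\ha}=0$, and
\[
\Psi_{q_e}(\xi)=\Psi_{q'_e}(\xi+sd_e)\quad\text{whenever $e$ is open at $\xi$.}
\]
\end{lemma}
\begin{IEEEproof}
Let $\Psi_q(\xi)=0$ if the walk from $(q,\xi)$ reaches $\ha$, and $\Psi_q(\xi)=1$ otherwise. These functions are Borel. The two ends of an open edge are consecutive points of a walk, so their values agree.

A walk from $\st$ either stays forever in the first $k$ states, or leaves them at a point $o$ with $o_i\in Z_i$ for $1\le i\le k$. From then on its position is $o+s(c_1,\dots,c_k)$, where $c_i$ counts additions minus subtractions. The guard on additions ensures that $o_i+ms\notin Z_i$ for $1\le m\le c_i$. Hence every zero test is answered correctly. Unless it gets stuck, the walker simulates $M$ with the witness $O(m)=\one\{o_1+ms\in Z_0\}$. It therefore never reaches $\ha$.
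\end{IEEEproof}

Suppose instead that $M$ halts within $T$ steps on a witness $O$. We may assume $O(m)=0$ for $m>T$. Choose a base $Q>T+1$ and let
\begin{equation}\label{eq:digit}
s=Q^{-(k+2)},\qquad D(t)=\lfloor t/s\rfloor \bmod Q .
\end{equation}
Thus $D(t)$ is the digit of $t$ in place $k+2$ after the point. Put
\[
Z_1=\dots=Z_k=\{D=0\},\qquad Z_0=\{t:O(D(t))=1\}.
\]

\begin{lemma}\label{lem:flow}
With these choices there are functions $a_e,b_e$ of the digits $D(\xi_1),\dots,D(\xi_k)$, bounded in absolute value by $\Lambda=(k+1)Q^{k+1}$, such that for all $\xi$ and all $q\ne\ha$,
\begin{gather}
a_e(\xi+sd_e)=b_e(\xi),\label{eq:f1}\\
b_e(\xi)=0\quad\text{if $e$ is not open at $\xi$},\label{eq:f2}\\
\sum_{e:\,q_e=q}b_e(\xi)-\sum_{e:\,q'_e=q}a_e(\xi)=\one\{q=\st\}.\label{eq:f3}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Start one walker at $(\st,\xi)$ for every $\xi$. It lowers each of its $k$ digits to zero, and then runs $M$ with these digits as counters. The counters never exceed $T<Q-1$. So there is no carry or borrow, and no other digit ever changes. Each walk halts within $(k+1)Q$ steps, and only $Q^k$ walks share a given setting of the other digits.

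Let $b_e(\xi)$ be the total number of crossings of $e$ with first end at $\xi$, counted negatively for add edges. Define $a_e$ by (\ref{eq:f1}). The bound and (\ref{eq:f2}) follow. The left side of (\ref{eq:f3}) counts departures from $(q,\xi)$ minus arrivals there, which gives (\ref{eq:f3}).
\end{IEEEproof}

The two lemmas give a flow from $\st$ to $\ha$ when $M$ accepts, and a cut between them when it does not. The flow can be very large. We will see that the cut still detects a cheating strategy, because the values of $\Psi_q$ are bounded.

\section{The Gaussian Control Problem}
Let $\omega$ be a standard Gaussian vector. The controllers act in two stages, and each chooses one real number $u_i$:
\begin{align*}
u_i&=\gamma_i(\mathbf{H}_i\omega) &&\text{in the first stage},\\
u_i&=\gamma_i(\mathbf{H}_i\omega+\mathbf{G}_iu^{(1)}) &&\text{in the second stage}.
\end{align*}
Here $u^{(1)}$ is the vector of first-stage controls. A \emph{strategy} is any family of Borel functions $\gamma_i$ for which the controls have finite second moments. With $u$ the vector of all controls, the cost and optimal cost are
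\[
J=\E\,\|\mathbf{M}\omega+\mathbf{N}u\|^2,\qquad J^*=\inf_{\gamma}J .
\]
An instance is given by the rational matrices $\mathbf{H}_i,\mathbf{G}_i,\mathbf{M},\mathbf{N}$, written in binary. Witsenhausen's problem has this form, with one controller in each stage.

An instance is called \emph{regular} if, for some $\sigma>0$, every coordinate of every observation contains its own independent noise of variance $\sigma^2$, and the cost contains the term $\sigma^2\E\|u\|^2$. Our results are as follows.

\begin{theorem}\label{thm:main}
There is a polynomial-time map from machines $M$ to two-stage LQG instances such that $J^*\le1.16$ if $M$ accepts and $J^*\ge1.2$ if it does not. Consequently, no algorithm computes $J^*$ within a factor $1.01$ on all instances.
\end{theorem}

\begin{theorem}\label{thm:regular}
For regular two-stage LQG instances it is NEXP-hard to distinguish $J^*\le1.17$ from $J^*\ge1.2$. Consequently, no polynomial-time algorithm computes $J^*$ within a factor $1.01$ on all regular instances.
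\end{theorem}

The last sentence of Theorem \ref{thm:main} follows from (F1). The last sentence of Theorem \ref{thm:regular} needs no unproved assumption, since $\mathrm{P}\ne\mathrm{NEXP}$.

\section{The Signaling Scheme}
\subsection{The instance}
The vector $\omega$ consists of $\xi\in\R^k$ and five scalars $\eta,\zeta,x,y,z$. The first-stage controllers are
\[
v(\eta),\qquad w(\eta,\zeta),\qquad p_j(\xi_{i(j)},\zeta)\quad(0\le j\le k),
\]
where the arguments show what each one observes. The control $v$ will supply the step, $w$ will select between two checks, and $p_j$ will announce the markers.

The second stage contains an estimator $\hat\eta(\zeta,w+z)$, and three controllers for each edge $e$:
\[
A_e(\xi,x),\qquad B_e(\xi,x),\qquad R_e(\xi+vd_e,x).
\]
The flow will appear as the gain that these controllers apply to $x$. Note that $R_e$ observes only the displaced position. It is not told whether a displacement took place.

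The remaining controllers belong to \emph{tests}. A test $[\Theta;I;W]$ consists of a linear combination $\Theta$ of controls, side information $I$, and a signal $W$. It adds two second-stage controllers $F$ and $G$, and has the residual
\begin{equation}\label{eq:test}
\rho=F(I,x+y+W)-G(I,y)-\Theta .
\end{equation}
In all our tests $\Theta$ is a function of $(I,x)$, and $(I,W)$ is independent of $(x,y)$. If $\Theta=\theta(I)x$ and both $F$ and $G$ apply the gain $\theta(I)$ to their last argument, then
\begin{equation}\label{eq:prod}
\rho=\theta(I)\,W .
\end{equation}
This is how a quadratic cost comes to penalize a product.

Each edge $e$ has four tests:
\begin{align*}
\text{T1:}\quad&[R_e-A_e;\ (\xi,\eta);\ w],\\
\text{T2:}\quad&[R_e-B_e;\ (\xi,\eta);\ \zeta-w],\\
\text{T3:}\quad&[A_e;\ \xi;\ v],\\
\text{T4:}\quad&[B_e;\ \xi;\ p_j]\quad\text{if the guard is }\xi_{i(j)}\notin Z_j,\\
&[B_e;\ \xi;\ \zeta-p_j]\quad\text{if the guard is }\xi_{i(j)}\in Z_j.
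\end{align*}
The table determines the index $j$ and the form of the guard. The sets $Z_j$ themselves are not part of the instance. Each state $q\ne\ha$ has the residual
\begin{equation}\label{eq:bal}
\rho_q=\sum_{e:\,q_e=q}B_e-\sum_{e:\,q'_e=q}A_e-\one\{q=\st\}\,x .
\end{equation}
Let $\Pi$ be the sum of $v^2$, all $p_j^2$, and the squares of all residuals (\ref{eq:test}) and (\ref{eq:bal}). The cost is
\begin{align}
J&=J_0+(Kn)^2\,\E\Pi,\label{eq:cost}\\
J_0&=\E(w-\zeta/2)^2+\E(\eta-\hat\eta)^2.\nonumber
\end{align}
Here $K$ is an absolute integer constant, fixed in Section \ref{sec:conv}. This is a two-stage LQG instance, and it can be written down in polynomial time.

\subsection{The strategy when $M$ accepts}\label{sec:ach}
Take $Q$, $s$, $Z_j$, $a_e$ and $b_e$ from Lemma \ref{lem:flow}. In the first stage let
\[
v=s\one\{\eta\ge0\},\quad w=\zeta\one\{\eta<0\},\quad p_j=\zeta\one\{\xi_{i(j)}\in Z_j\}.
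\]
In the second stage let
\[
A_e=a_e(\xi)x,\quad B_e=b_e(\xi)x,\quad R_e=a_e(\xi+vd_e)x,
\]
and let every test be played as in (\ref{eq:prod}).

The residual of T1 vanishes, because $v=0$ whenever $w\ne0$. The residual of T2 vanishes by (\ref{eq:f1}), because $v=s$ whenever $\zeta-w\neq0$. The residual of T4 vanishes by (\ref{eq:f2}), and $\rho_q=0$ by (\ref{eq:f3}). The residual of T3 is at most $\Lambda s=(k+1)/Q$ in absolute value.

The digit $D(\xi_i)$ takes any given value with probability at most $1/Q+s\le 2/Q$. Summing the nonzero terms of $\Pi$ gives
\begin{equation}\label{eq:pen}
\E\Pi\le\frac{2(k+T+1)}{Q}+\frac{1+n(k+1)^2}{Q^2}.
\end{equation}

It remains to bound $J_0$. Its first term equals $1/4$. Let
\[
\hat\eta=\tfrac14\zeta\bigl(\zeta/2-(w+z)\bigr)=\tfrac18\,\mathrm{sgn}(\eta)\zeta^2-\tfrac14\zeta z .
\]
Then $\E[\eta\hat\eta]=1/(4\sqrt{2\pi})$ and $\E\hat\eta^2=7/64$. Hence
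\begin{equation}\label{eq:J0}
J_0=\frac14+1-\frac1{2\sqrt{2\pi}}+\frac7{64}<1.16 .
\end{equation}
Letting $Q\to\infty$ in (\ref{eq:pen}) shows that $J^*\le1.16$.

\section{The Converse}\label{sec:conv}
Suppose that $M$ does not accept and that some strategy has $J<1.2$. We derive a contradiction. Put
\begin{equation}\label{eq:eps}
\epsilon=\E\Pi<1.2/(Kn)^2 .
\end{equation}
Below, $C$ denotes a positive absolute constant that may change from line to line. It does not depend on $M$, $K$ or the strategy. We write $\|\cdot\|$ for the $L^2$ norm.

We use three standard facts \cite{CT}. An estimate of a standard Gaussian $U$ from data $V$ has mean square error at least $2^{-2I(U;V)}$. The Gaussian law maximizes differential entropy for a given second moment. An integer-valued $V$ has $H(V)\le\frac12\log(2\pi e(\E V^2+1/12))$.

We also use the identity $\E f(\xi+h)=\E[f(\xi)e^{h\cdot\xi-|h|^2/2}]$. With the Cauchy--Schwarz inequality it gives, for $|h|\le2$,
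\begin{align}
\E|f(\xi+h)|&\le C\|f(\xi)\|,\label{eq:sh1}\\
|\E f(\xi+h)-\E f(\xi)|&\le C|h|\,\|f(\xi)\|.\label{eq:sh2}
\end{align}

The controls need not be linear in $x$. We define their gains by averaging over $x$ alone:
\[
a_e(\xi)=\E_x[xA_e(\xi,x)],\qquad b_e(\xi)=\E_x[xB_e(\xi,x)],
\]
and $r_e(t)=\E_x[xR_e(t,x)]$ for $t\in\R^k$. These are defined almost everywhere, and $a_e,b_e$ are square integrable. We will show that $a_e$ and $b_e$ satisfy (\ref{eq:f1})--(\ref{eq:f3}) approximately, for a suitable step and suitable markers.

\subsection{What a test enforces}
The next lemma shows that nonlinear choices of $F$ and $G$ cannot avoid the product in (\ref{eq:prod}).

\begin{lemma}\label{lem:test}
Let $f,g,\Theta$ be Borel functions on $\R$, with $g(y)$ and $\Theta(x)$ square integrable. Put $\theta=\E[x\Theta(x)]$ and
\[
\rho_a(x,y)=f(x+y+a)-g(y)-\Theta(x).
\]
For all real $a,a'$, with $\delta=a-a'$,
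\[
|\theta\delta|\le\bigl(1+|\delta|e^{\delta^2/2}\bigr)\bigl(\|\rho_a\|+\|\rho_{a'}\|\bigr).
\]
\end{lemma}
\begin{IEEEproof}
Assume that both norms are finite. Then $f(x+y+a')$ is square integrable. So $m(t)=\E f(x+y+t)$ is smooth, with $m'(t)=\E[xf(x+y+t)]$. Since $\E[xg(y+b)]=0$ for every real $b$,
\begin{align*}
m'(a'+b)-\theta&=\E[x\rho_{a'}(x,y+b)]\\
&=\E[xe^{by-b^2/2}\rho_{a'}(x,y)].
\end{align*}
This is at most $e^{b^2/2}\|\rho_{a'}\|$ in absolute value. Integrating over $b$ from $0$ to $\delta$ gives
\[
|m(a)-m(a')-\theta\delta|\le|\delta|e^{\delta^2/2}\|\rho_{a'}\|.
\]
Finally, $|m(a)-m(a')|=|\E[\rho_a-\rho_{a'}]|\le\|\rho_a\|+\|\rho_{a'}\|$.
\end{IEEEproof}

\subsection{Both checks are used}
The controller $w$ could switch off T1 by choosing $w=0$, or switch off T2 by choosing $w=\zeta$. The term $J_0$ rules out both choices.

Let $W$ be either $w$ or $\zeta-w$. In both cases
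\[
I(\eta;\zeta,w+z)=I(\eta;w+z\mid\zeta)\le\tfrac12\log(1+\E W^2),
\]
so $\E(\eta-\hat\eta)^2\ge1/(1+\E W^2)\ge1-\E W^2$. In both cases also
\[
\E(w-\zeta/2)^2=\E W^2-\E[W\zeta]+1/4 .
\]
Adding these gives $J_0\ge5/4-\E[W\zeta]$. Since $J_0<1.2$,
\begin{equation}\label{eq:corr}
\E[W\zeta]\ge0.05,\qquad\|W\|\le\sqrt{1.2}+1/2<2 .
\end{equation}

Let $\zeta'$ be an independent copy of $\zeta$, and put
\[
\Delta=W(\eta,\zeta)-W(\eta,\zeta').
\]
By (\ref{eq:corr}), $\E[\Delta(\zeta-\zeta')]\ge0.1$ and $\|\Delta\|\le4$. The event $|\Delta|<0.02$ contributes less than $0.03$ to this expectation. By the H\"older and Chebyshev inequalities, the event $|\Delta|>10^6$ contributes at most
\[
4\cdot12^{1/4}\cdot(16/10^{12})^{1/4}<0.03 .
\]
The remaining event
\begin{equation}\label{eq:mid}
0.02\le|\Delta|\le10^6
\end{equation}
contributes at least $0.04$. By Cauchy--Schwarz its probability is at least an absolute constant $\beta>0$.

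Let $\Phi(\eta,\zeta)=\E[\Pi\mid\eta,\zeta]$, which has mean $\epsilon$. The event (\ref{eq:mid}) therefore contains a point $(\eta,\zeta,\zeta')$ with
\begin{equation}\label{eq:point}
\Phi(\eta,\zeta)+\Phi(\eta,\zeta')\le2\epsilon/\beta .
\end{equation}
Such points form a set of positive measure. So we may also require that, given this value of $\eta$, the controls $R_e$ and all the controls $G$ are square integrable.

Choose such a point for $W=w$ and another for $W=\zeta-w$. Call their first coordinates $\eta_0$ and $\eta_1$, and define
\[
v_0=v(\eta_0),\qquad v_1=v(\eta_1),\qquad s=v_1-v_0 .
\]
Since $\Pi\ge v^2$, taking $K$ large ensures $|v_0|,|v_1|\le1$. Hence $|s|\le2$.

\subsection{The step}
Apply Lemma \ref{lem:test} to T1 with $\eta=\eta_0$ and $\xi$ fixed. Take for $a$ and $a'$ the two values of $w$ at the chosen point. Square, average over $\xi$, and use (\ref{eq:mid}) and (\ref{eq:point}). Do the same for T2 at $\eta_1$. The results are
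\begin{align}
\|r_e(\xi+v_0d_e)-a_e(\xi)\|&\le C\sqrt\epsilon,\label{eq:t1}\\
\|r_e(\xi+v_1d_e)-b_e(\xi)\|&\le C\sqrt\epsilon.\label{eq:t2}
\end{align}
The same function $r_e$ appears in both lines. Shift (\ref{eq:t1}) by $sd_e$ using (\ref{eq:sh1}), and compare with (\ref{eq:t2}). This gives
\begin{equation}\label{eq:tie}
\E\,|a_e(\xi+sd_e)-b_e(\xi)|\le C\sqrt\epsilon .
\end{equation}

In T3 neither $F$ nor $G$ observes $\eta$. So Lemma \ref{lem:test} applies for each fixed $\xi$, with $a=v_1$ and $a'=v_0$. By (\ref{eq:point}),
\begin{equation}\label{eq:drift}
|s|\,\|a_e\|\le C\sqrt\epsilon .
\end{equation}
This bound prevents the flow from escaping into the tails of the Gaussian distribution.

\subsection{The markers}
A large flow can pass through a set of small probability. We therefore need the guards to hold even at rare positions where $p_j$ is large.

Fix $j$ and a value $t$ of $\xi_{i(j)}$. Write $p(\zeta)=p_j(t,\zeta)$ and $\mu(t)=\E p(\zeta)^2$, which is finite for almost every $t$. Let $V=(\lfloor\zeta\rfloor,\lfloor p(\zeta)\rfloor)$. Now let $\zeta'$ be a copy of $\zeta$ that is conditionally independent of it given $V$. Define
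\begin{align*}
\Delta_1&=p(\zeta)-p(\zeta'),\\
\Delta_2&=(\zeta-p(\zeta))-(\zeta'-p(\zeta')).
\end{align*}
Both are at most $2$ in absolute value, and their sum is $\zeta-\zeta'$. Hence
\begin{align}
\E\Delta_1^2+\E\Delta_2^2&\ge\tfrac12\E(\zeta-\zeta')^2=\E\,\mathrm{Var}(\zeta\mid V)\nonumber\\
&\ge2^{-2H(V)}\ge\frac1{C(1+\mu(t))}.\label{eq:dich}
\end{align}
Let $Z_j$ be the Borel set of $t$ for which $\E\Delta_1^2\ge\E\Delta_2^2$.

Consider an edge whose guard is $\xi_{i(j)}\notin Z_j$, and a position $\xi$ where it is not open. Apply Lemma \ref{lem:test} to T4 with $a=p(\zeta)$ and $a'=p(\zeta')$. Square and average over $(\zeta,\zeta')$. Both variables are standard Gaussian, so
\[
b_e(\xi)^2\,\E\Delta_1^2\le C\,\E[\rho^2\mid\xi].
\]
Here $\E\Delta_1^2$ is at least half of the left side of (\ref{eq:dich}). Therefore
\[
|b_e(\xi)|\le C\bigl(1+\mu(\xi_{i(j)})\bigr)^{1/2}\,\E[\rho^2\mid\xi]^{1/2}.
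\]
For a guard $\xi_{i(j)}\in Z_j$, the same argument with $\Delta_2$ gives the same bound wherever the edge is not open. We have $\E\mu(\xi_{i(j)})=\E p_j^2\le\epsilon\le1$. So Cauchy--Schwarz yields, for every edge,
\begin{equation}\label{eq:guard}
\E\bigl[|b_e(\xi)|\,\one\{e\text{ is not open at }\xi\}\bigr]\le C\sqrt\epsilon .
\end{equation}

\subsection{The cut}
Take the functions $\Psi_q$ of Lemma \ref{lem:cut} for the step $s$ and the markers $Z_j$ just constructed. For each edge,
\begin{align*}
\E[\Psi_{q'_e}(\xi)a_e(\xi)]
&\approx\E[\Psi_{q'_e}(\xi+sd_e)\,a_e(\xi+sd_e)]\\
&\approx\E[\Psi_{q'_e}(\xi+sd_e)\,b_e(\xi)]\\
&\approx\E[\Psi_{q_e}(\xi)\,b_e(\xi)],
\end{align*}
where each $\approx$ denotes an error of at most $C\sqrt\epsilon$. The first step uses (\ref{eq:sh2}) and (\ref{eq:drift}). The second uses (\ref{eq:tie}). The third uses (\ref{eq:guard}) and Lemma \ref{lem:cut}.

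Multiply (\ref{eq:bal}) by $x\Psi_q(\xi)$, take expectations, and sum over $q\ne\ha$. Since $\Psi_{\st}=1$ and $\Psi_{\ha}=0$,
\[
\sum_{q\ne\ha}\E[x\Psi_q\rho_q]=\sum_e\bigl(\E[\Psi_{q_e}b_e]-\E[\Psi_{q'_e}a_e]\bigr)-1 .
\]
The left side has at most $n$ terms, each at most $\sqrt\epsilon$ in absolute value. Each of the $n$ differences on the right is at most $C\sqrt\epsilon$ in absolute value. With (\ref{eq:eps}) this gives
\[
1\le Cn\sqrt\epsilon\le C\sqrt{1.2}/K .
\]
This is false once $K$ is a sufficiently large absolute constant. Hence $J^*\ge1.2$, and Theorem \ref{thm:main} is proved.

\section{Regular Instances}
We now prove Theorem \ref{thm:regular}. Take the machine given by (F2), so that $k$ is fixed and $T=2^{\mathrm{poly}(\ell)}$. Build the instance (\ref{eq:cost}). Add independent noise of variance $\sigma^2\le1$ to every coordinate of every observation, and add $\sigma^2\E\|u\|^2$ to the cost.

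Suppose $M$ does not accept, and consider any strategy for the new instance. For almost every value of the added noises, it is a strategy for the old instance. Its cost is therefore at least $1.2$.

Suppose $M$ accepts. By (\ref{eq:pen}) and (\ref{eq:J0}), some $Q=2^{\mathrm{poly}(\ell)}$ gives a strategy for the old instance with cost at most $1.165$. Use the same control laws in the new instance. Each law is a polynomial of degree at most two in its observation. Its coefficients are bounded by $2\Lambda$, and they depend only on the digits $D(\cdot)$ of the observed positions and on the sign of the observed $\eta$.

Let $\Omega$ be the event that the added noise changes none of these digits and signs. The digits are constant on intervals of length $s$, and there are $O(n)$ observations. Hence the complement of $\Omega$ has probability $O(n\sigma/s)$. On $\Omega$, each control changes by $O(\Lambda\sigma)$ in $L^2$. All controls have $L^4$ norm $O(\Lambda)$, with or without the added noise. So by H\"older's inequality each control changes in $L^2$ by at most
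\[
O\bigl(\Lambda(n\sigma/s)^{1/4}\bigr).
\]
The cost (\ref{eq:cost}) is a sum of $O(n)$ squares of linear forms, with coefficients of size $O(n)$. The added penalty is $O(n\Lambda^2\sigma^2)$.

Both $\Lambda$ and $1/s$ are at most $2^{\mathrm{poly}(\ell)}$. It follows that some $\sigma=2^{-\mathrm{poly}(\ell)}$, chosen from $\ell$ alone, keeps the total cost below $1.17$. This $\sigma$ has polynomially many bits, so the reduction runs in polynomial time. This proves Theorem \ref{thm:regular}.

\section{Conclusion}
Decentralized LQG control admits no general algorithm, even with two stages and a tolerance of one percent. With independent observation noise and a penalty on every control, it still admits no polynomial-time algorithm. The hardness does not come from the probability distributions, which are standard Gaussian. It comes from the freedom of the controllers to use digits of the noise as memory, and to address those digits with signals of negligible cost.

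The results have three limits. The number of controllers grows with the machine, so nothing is claimed about Witsenhausen's scalar problem with two controllers. The regular instances of Theorem \ref{thm:regular} have exponentially small $\sigma$. Finally, we exclude only a small approximation factor. It remains open whether the constant-factor approximations of \cite{GPS,PS} can be extended to all instances with some large universal constant.

\begin{thebibliography}{99}
\bibitem{Radner} R.~Radner, ``Team decision problems,'' \emph{Ann. Math. Statist.}, vol.~33, 1962.

\bibitem{HoChu} Y.-C. Ho and K.-C. Chu, ``Team decision theory and information structures in optimal control problems, Part I,'' \emph{IEEE Trans. Autom. Control}, vol.~17, 1972.

\bibitem{Wits} H.~S. Witsenhausen, ``A counterexample in stochastic optimum control,'' \emph{SIAM J. Control}, vol.~6, 1968.

\bibitem{PT} C.~H. Papadimitriou and J.~N. Tsitsiklis, ``Intractable problems in control theory,'' \emph{SIAM J. Control Optim.}, vol.~24, 1986.

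\bibitem{Olsh} A.~Olshevsky, ``On the inapproximability of the discrete Witsenhausen problem,'' \emph{IEEE Control Syst. Lett.}, vol.~3, 2019.

\bibitem{BGIZ} D.~S. Bernstein, R.~Givan, N.~Immerman, and S.~Zilberstein, ``The complexity of decentralized control of Markov decision processes,'' \emph{Math. Oper. Res.}, vol.~27, 2002.

\bibitem{BT} V.~Blondel and J.~N. Tsitsiklis, ``NP-hardness of some linear control design problems,'' \emph{SIAM J. Control Optim.}, vol.~35, 1997.

\bibitem{GPS} P.~Grover, S.~Y. Park, and A.~Sahai, ``Approximately optimal solutions to the finite-dimensional Witsenhausen counterexample,'' \emph{IEEE Trans. Autom. Control}, vol.~58, 2013.

\bibitem{PS} S.~Y. Park and A.~Sahai, ``It may be `easier to approximate' decentralized infinite-horizon LQG problems,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2012.

\bibitem{SYL} N.~Saldi, S.~Y\"uksel, and T.~Linder, ``Finite model approximations and asymptotic optimality of quantized policies in decentralized stochastic control,'' \emph{IEEE Trans. Autom. Control}, vol.~62, 2017.

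\bibitem{CJS} V.~Cadambe, S.~A. Jafar, and S.~Shamai, ``Interference alignment on the deterministic channel and application to fully connected AWGN interference networks,'' arXiv:0711.2547, 2007.

\bibitem{ADT} A.~S. Avestimehr, S.~Diggavi, and D.~Tse, ``A deterministic approach to wireless relay networks,'' arXiv:0710.3777, 2007.

\bibitem{Moore} C.~Moore, ``Unpredictability and undecidability in dynamical systems,'' \emph{Phys. Rev. Lett.}, vol.~64, 1990.

\bibitem{BLR} M.~Blum, M.~Luby, and R.~Rubinfeld, ``Self-testing/correcting with applications to numerical problems,'' \emph{J. Comput. Syst. Sci.}, vol.~47, 1993.

\bibitem{BFL} L.~Babai, L.~Fortnow, and C.~Lund, ``Non-deterministic exponential time has two-prover interactive protocols,'' \emph{Comput. Complexity}, vol.~1, 1991.

\bibitem{Minsky} M.~Minsky, \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
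\end{thebibliography}
\end{document}
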